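# The joint distribution of the periodogram: A total variation approach

Claude

*Autonomous unpublished manuscript*

## Abstract

Frequency domain inference treats the periodogram ordinates, divided by the spectral density, as independent standard exponential variables. For non-Gaussian time series this has been justified for a fixed number of frequencies and for particular functionals. In this paper we study the entire joint distribution for linear processes. Under a bound on the Laplace transform of the innovations, we prove that any $o(n)$ ordinates are asymptotically independent exponentials in total variation, and that $o(n)$ cannot be improved. With a logarithmic loss, the same is true for a class that includes uniform, Laplace and exponential innovations. For a small positive proportion of the frequencies, and for all frequencies when the innovations lie in a fixed neighbourhood of the Gaussian law, the joint density is asymptotically the Whittle likelihood times an explicit factor. This factor depends on the innovations only through their kurtosis and squared skewness. In particular, the true and Whittle distributions of the periodogram are contiguous for these non-Gaussian series. Some restriction on the proportion is necessary, since the two distributions can be asymptotically singular even when the innovations have an analytic density.

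## 1 Introduction

From the periodicity test of Fisher (1929) and the likelihood of Whittle (1953) onwards, spectral analysis has relied on a simple description of the periodogram. To state it, let $\{X_t\}$ be a stationary time series with autocovariance $c(r)$ and spectral density $f(\omega)=\sum_r c(r)e^{ir\omega}$. Define the discrete Fourier transform (DFT) and the periodogram by
$$
J_n(\omega)=n^{-1/2}\sum_{t=1}^nX_te^{it\omega},\qquad I_n(\omega)=|J_n(\omega)|^2 .
$$
With $\omega_k=2\pi k/n$, the description is that the ratios
$$
Y_k=I_n(\omega_k)/f(\omega_k),\qquad 0<k<n/2,
$$
behave like independent standard exponential variables. We call this the Whittle model. It is exact for Gaussian white noise.

Das, Subba Rao and Yang (2021) examine its simplest consequence, $\mathbb E[Y_k]=1$. They trace the $O(n^{-1})$ error in this identity to the boundary of the sample, and remove it with a complete periodogram that predicts across the boundary. Most procedures use much more than the mean, however. Tests, likelihoods, posteriors and bootstraps are nonlinear functions of a growing number of ordinates. The underlying question is therefore how many ordinates can be described *jointly* by the Whittle model, and what replaces the model when it fails.

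Earlier answers are of three kinds. First, for a fixed number of frequencies the limit is classical for linear processes (Brockwell and Davis, 2006, Section 10.3), and it holds much more widely (Shao and Wu, 2007; Peligrad and Wu, 2010).

Second, particular functionals of all the ordinates have been treated, each by its own method. These include the empirical distribution (Freedman and Lane, 1980; Chen and Hannan, 1980), sums of nonlinear functions (Fay and Soulier, 2001) and the maximum (Davis and Mikosch, 1999; Lin and Liu, 2009).

Third, there are results on the whole distribution for *Gaussian* series. Choudhuri, Ghosal and Roy (2004) prove that the law of the DFT vector is contiguous to its Whittle approximation. Golubev, Nussbaum and Zhou (2010) show that these two laws are not close in total variation, although the corresponding experiments are asymptotically equivalent. Contiguity of the DFT vector does not extend to general non-Gaussian series. Tang, Kirch, Lee and Meyer (2023) identify this as the obstacle to extending the Bayesian theory of the Whittle likelihood.

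We show that the position changes once the phases of the DFT are discarded. We have two objectives.

The first is to validate the Whittle model itself. Theorem 2.1 gives convergence in total variation for any $o(n)$ ordinates under a condition on the Laplace transform of the innovations. Under much weaker smoothness and tail conditions, it gives the same conclusion for slightly fewer ordinates.

The second is to find the joint distribution when the number of ordinates is proportional to $n$. Theorem 2.2 gives the likelihood ratio with respect to the Whittle model and proves mutual contiguity. One factor in the ratio is the familiar effect of the fourth cumulant. The other is an interaction among triples of frequencies, caused by skewness, and it survives normalization of the periodogram. Theorem 2.3 shows that contiguity can break down when the proportion is too large. To our knowledge, these are the first results on the full joint law of so many ordinates of a non-Gaussian series. Even in the Gaussian case, they strengthen contiguity of the periodogram to convergence in total variation.

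The proof expands the likelihood ratio in orthogonal polynomials, a strategy familiar from random graphs and high dimensional testing (Janson, 1995; Kunisky, Wein and Bandeira, 2019). Terms of fixed degree can be evaluated by counting. The difficulty is to bound all degrees uniformly in $n$. We write the coefficients as iterated Cauchy integrals of a Bargmann (1961) transform, and let the *order of integration* depend on the outer integration variables. At each step we choose a frequency along which the integrand is nearly flat. This is the main new ingredient.

Section 2 contains the assumptions and main results. Section 3 gives consequences for inference. The proofs are in Appendix A.

## 2 The joint distribution of the periodogram

Let $\mathcal K=\mathcal K_n$ be any nonempty set of integers in $(0,n/2)$. Write $m=|\mathcal K|$ and $\alpha_n=m/n$. Let $P_n$ be the law of $(Y_k)_{k\in\mathcal K}$, and let $Q_n$ be the law of $m$ independent standard exponentials. We write $d_{TV}(P,Q)=\sup_A|P(A)-Q(A)|$.

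### 2.1 Assumptions

The first assumption concerns the dependence structure.

**Assumption 2.1.** *$X_t=\sum_{j\in\mathbb Z}b_j\varepsilon_{t-j}$, where the $\varepsilon_t$ are i.i.d. with mean zero and variance one, $\sum_j|j|^{1/2}|b_j|<\infty$, and $b(\omega)=\sum_jb_je^{ij\omega}$ has no zeros.*

Thus $f=|b|^2$. We write $\varepsilon$ for a generic innovation and $\kappa_j$ for its cumulants. We use one of two alternative assumptions on its law.

**Assumption 2.2.** *For some $\theta\in[0,1)$,*
$$
\big|\mathbb E\,e^{w\varepsilon-w^2/2}\big|^2\le e^{\theta|w|^2}\qquad\text{for all }w\in\mathbb C .
$$

The Gaussian law has $\theta=0$. More generally, the assumption holds for $\varepsilon=\sqrt\theta\,\xi+\sqrt{1-\theta}\,Z$, where $Z$ is standard normal and $\xi$ is an independent standardized variable with $\mathbb Ee^{x\xi}\le e^{x^2}$ for real $x$. The variable $\xi$ may be discrete and skewed, for example a standardized Bernoulli$(1/4)$ variable. The Gaussian component may be arbitrarily small. For real $w$, the assumption is a uniform version of the tail condition in the $\chi^2$ central limit theorem of Bobkov, Chistyakov and Götze (2019).

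**Assumption 2.3.**

*(i) The law of $\varepsilon$ dominates a positive multiple of Lebesgue measure on a neighbourhood of zero.*

*(ii) Either $\varepsilon$ is symmetric, or $\;\mathbb P(\varepsilon<0)\,\mathbb E\varepsilon_+^3+\mathbb P(\varepsilon>0)\,\mathbb E\varepsilon_-^3<5\,\mathbb E\varepsilon_+$.*

This covers the uniform, Laplace, logistic and Student laws. It also covers the centred exponential law, for which the left side in (ii) equals $4\,\mathbb E\varepsilon_+$.

### 2.2 A vanishing proportion of the frequencies

**Theorem 2.1.** *Suppose Assumption 2.1 holds.*

*(i) Under Assumption 2.2, if $m=o(n)$ then $d_{TV}(P_n,Q_n)\to0$. If $\kappa_4\ne0$, the condition $m=o(n)$ is also necessary.*

*(ii) Under Assumption 2.3, let $M_n\ge\log n$ satisfy $n\,\mathbb E[\varepsilon^21(|\varepsilon|>M_n)]\to0$. If $m\le n/M_n^{C_0}$, where $C_0$ is an absolute constant, then $d_{TV}(P_n,Q_n)\to0$.*

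PROOF. See Appendices A.2 and A.3. $\square$

For innovations with exponential tails, part (ii) allows $m$ of order $n/(\log n)^{C_0}$. If $\mathbb E|\varepsilon|^q<\infty$ for some $q>2$, it allows $m=n^{1-C_0/(q-2)}$. No condition is placed on the location or spacing of the frequencies.

### 2.3 A positive proportion of the frequencies

Call three elements $j<k<l$ of $\mathcal K$ a *resonant triple* if $j+k=l$ or $j+k+l=n$. Let $\mathcal T_n$ be the set of these triples, and define
$$
\beta_n=\frac{|\mathcal T_n|}{n^2},\qquad U_n=\frac1{\sqrt n}\sum_{k\in\mathcal K}(Y_k-1),\qquad V_n=\frac1n\sum_{\{j,k,l\}\in\mathcal T_n}(Y_j-1)(Y_k-1)(Y_l-1).
$$

**Theorem 2.2.** *Suppose Assumptions 2.1 and 2.2 hold. There is an $\alpha_0(\theta)>0$ with the following property. If $\alpha_n\le\alpha_0(\theta)$, then $P_n$ and $Q_n$ are mutually contiguous, and under either law*
$$
\log\frac{dP_n}{dQ_n}=\frac{\kappa_4U_n^2}{2(1+\alpha_n\kappa_4)}-\frac12\log(1+\alpha_n\kappa_4)+\kappa_3^2V_n-\frac12\kappa_3^4\beta_n+o_p(1).\tag{2.1}
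$$
*If $\alpha_n\to\alpha$ and $\beta_n\to\beta$, then under $Q_n$ the pair $(U_n,V_n)$ converges in law to independent $N(0,\alpha)$ and $N(0,\beta)$ variables.*

*Further, there is an absolute constant $\theta_0>0$ such that one can take $\alpha_0(\theta)=1/2$ for $\theta\le\theta_0$. In that case the conclusions hold for the entire periodogram $(Y_k)_{0<k<n/2}$.*

PROOF. See Appendix A.2. $\square$

The filter $\{b_j\}$ does not appear in (2.1). Thus the boundary effect, which causes the bias studied by Das, Subba Rao and Yang (2021), vanishes from the limiting joint law. Cumulants of order five and higher also vanish from it. For a Gaussian series, (2.1) gives $d_{TV}(P_n,Q_n)\to0$ with all frequencies included.

The next result shows that $\alpha_0(\theta)$ must tend to zero as $\theta\to1$.

**Theorem 2.3.** *Suppose Assumption 2.1 holds with $\varepsilon=\sqrt\theta\,\xi+\sqrt{1-\theta}\,Z$, where $\xi=\pm1$ with equal probabilities and $\theta<1$, so that Assumption 2.2 holds. If $m\ge\alpha n$ for some $\alpha>0$ and $4\pi e(1-\theta)<4^{-1/\alpha}$, then $d_{TV}(P_n,Q_n)\to1$.*

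PROOF. See Appendix A.2. $\square$

For these innovations, contiguity holds for a small positive proportion of the frequencies and fails for a larger one.

**Remark 2.1 (Limitations and possible extensions).** We have not optimized the constants. The proof gives very small values for $\alpha_0$ and $\theta_0$, and a large value for $C_0$. We do not determine the exact proportion at which contiguity fails. We also do not know whether the logarithmic loss or the bound on skewness in Theorem 2.1(ii) is needed. Long memory and nonlinear processes are not covered.

## 3 Statistics based on the periodogram

Normalizing the periodogram removes the fourth cumulant from the limit law of spectral means of a linear process (see Dahlhaus and Janas, 1996). We now determine what it does to the whole distribution.

Let $\mathcal K$ contain all integers in $(0,n/2)$. Put $\widetilde Y_k=Y_k/\bar Y$, where $\bar Y$ is the average of the $Y_k$. Let $\widetilde P_n$ and $\widetilde Q_n$ be the laws of $(\widetilde Y_k)$ under $P_n$ and $Q_n$, and let $\widetilde V_n$ be $V_n$ computed from $(\widetilde Y_k)$. Write $\Phi$ for the standard normal distribution function.

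**Corollary 3.1.** *Suppose Assumptions 2.1 and 2.2 hold with $\theta\le\theta_0$. Under $\widetilde Q_n$, $\widetilde V_n$ converges in law to $N(0,1/12)$ and*
$$
\log\frac{d\widetilde P_n}{d\widetilde Q_n}=\kappa_3^2\widetilde V_n-\frac{\kappa_3^4}{24}+o_p(1).
$$
*Consequently,*
$$
d_{TV}(\widetilde P_n,\widetilde Q_n)\to2\Phi\Big(\frac{\kappa_3^2}{4\sqrt3}\Big)-1 .
$$

PROOF. See Appendix A.2. $\square$

Within this class, the normalized periodogram follows the Whittle model in total variation if and only if the innovations have zero skewness.

### Example: Spectral density estimation

A smoothed periodogram at a frequency in $(0,\pi)$ uses $o(n)$ neighbouring ordinates. Under the conditions of Theorem 2.1, its law differs by $o(1)$ from the law obtained by replacing each $I_n(\omega_k)$ with $f(\omega_k)$ times an independent exponential. The error is uniform over all measurable functions of these ordinates. Hence the same statement covers local Whittle fits, log-periodogram regression, running medians, and any bandwidth chosen from these ordinates.

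### Example: Goodness of fit tests

The tests of Fisher and Bartlett are functions of $(\widetilde Y_k)$ calibrated under $\widetilde Q_n$. Consider all tests of this form with nominal level $a$. By Corollary 3.1 and the Neyman–Pearson lemma, the largest actual level converges to
$$
\Phi\big(\Phi^{-1}(a)+\kappa_3^2/\sqrt{12}\big).
$$
If $\kappa_3=0$, every such test is asymptotically valid. Otherwise, the test that rejects for large $\widetilde V_n$ attains this limit.

### Example: Whittle likelihood

The Whittle likelihood $\prod_{k\in\mathcal K}f(\omega_k)^{-1}e^{-I_n(\omega_k)/f(\omega_k)}$ is the density of the ordinates under $Q_n$. By Theorem 2.2, their true density is this likelihood times the exponential of (2.1). By contiguity, any statement about the ordinates whose probability tends to one under the Whittle model has the same property for the time series. This includes rates of convergence of penalized Whittle estimators and contraction rates of Whittle posteriors. Tang et al. (2023) obtain posterior consistency for a wider class of processes by a different argument.

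## Summary of results in the Appendix

- Appendix A.1 proves the main estimate, a bound on the Laguerre coefficients of every degree.
- Appendix A.2 proves the results that use Assumption 2.2.
- Appendix A.3 proves Theorem 2.1(ii) by applying the same estimate conditionally.
- Appendix A.4 contains four technical lemmas. They do not depend on the theorems.

## A Proofs

Throughout, $C$ denotes a constant that may change from line to line. It is absolute in Appendix A.1, in Lemmas A.1 and A.2, and whenever it appears in a power $B^C$. We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm.

### A.1 A bound for the Laguerre coefficients

Let $e_k=n^{-1/2}(e^{it\omega_k})_{t=1}^n$. For $R\subset\mathcal K$, let $\mathcal V_R$ be the complex span of the orthonormal vectors $\{e_k,e_{-k}:k\in R\}$. This space is closed under complex conjugation. We write its elements as $\zeta=\sum_{k\in\pm R}z_ke_k$.

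For an entire function $F$ on $\mathcal V_R$ and a multi-index $\mu\in\{0,1,\dots\}^R$, define
$$
\lambda_\mu(F)=\mu!\times\Big\{\text{the coefficient of }\prod_{k\in R}(z_kz_{-k})^{\mu_k}\text{ in }F\Big\},\qquad W_D(F)=\sum_{|\mu|=D}|\lambda_\mu(F)|^2 .
$$

To interpret these quantities, let $\ell_j$ be $(-1)^j$ times the $j$th Laguerre polynomial, so that $\ell_1(y)=y-1$. The products $\ell_\mu(y)=\prod_k\ell_{\mu_k}(y_k)$ form an orthonormal basis of $L^2(Q_n)$. The coefficient of $(zz')^j$ in $\exp(zw+z'\bar w-zz')$ is $\ell_j(|w|^2)/j!$.

Now let $x\in\mathbb R^n$ be a sub-Gaussian random vector with periodogram $y=(y_k)_{k\in\mathcal K}$, and put
$$
F(\zeta)=\mathbb E\exp\Big(\sum_t\zeta_tx_t-\frac12\sum_t\zeta_t^2\Big),\qquad\zeta\in\mathcal V_{\mathcal K}.\tag{A.1}
$$
Since $\sum_t\zeta_t^2=2\sum_{k\in\mathcal K}z_kz_{-k}$, we have $\lambda_\mu(F)=\mathbb E\,\ell_\mu(y)$. If $\sum_DW_D(F)<\infty$, then $y$ has the density
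$$
\Lambda=\sum_\mu\lambda_\mu(F)\,\ell_\mu\tag{A.2}
$$
with respect to $Q_n$. Indeed, the law of $y$ and the signed measure $\Lambda\,dQ_n$ have the same moments, and both have exponential moments near zero.

**Theorem A.1.** *Let $B\ge2$, $\delta=1/(100B)$ and*
$$
F(\zeta)=\exp\Big(\frac12\sum_ts_t\zeta_t^2\Big)\prod_tA_t(\zeta_t),\qquad\zeta\in\mathcal V_{\mathcal K},
$$
*where the $A_t$ are entire and the $s_t$ are real. Suppose there are real numbers $|c_t|\le B$ and forms $q_t(w)=q_t'(\operatorname{Re}w)^2+q_t''(\operatorname{Im}w)^2$, with $0\le q_t',q_t''\le B$, such that*

- *(H1) $2\log|A_t(w)|\le\min\{\operatorname{Re}(c_tw^3)+B|w|^4,\ q_t(w)\}$ for all $w\in\mathbb C$;*
- *(H2) $\sum_tq_t(\zeta_t)\le(1-1/B)\|\zeta\|^2$ for all $\zeta\in\mathcal V_{\mathcal K}$;*
- *(H3) $|\sum_ts_t\zeta_t\zeta_t'|\le\min\{\delta,B\sqrt{|R|/n}\}\,\|\zeta\|\|\zeta'\|$ for all $R\subset\mathcal K$ and $\zeta,\zeta'\in\mathcal V_R$;*
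- *(H4) $|\sum_tc_te^{it\omega_k}|\le B\sqrt n$ for all $k\not\equiv0\pmod n$.*

*Then, with $\alpha=m/n$, for every $D\ge1$,*
$$
W_D(F)\le B^C\exp\Big\{-\frac D{3B}+B^C\alpha^{1/8}D\Big\}.
$$

PROOF. Fix $D$. Put $\rho=\delta/B$, $\tau=1+1/(4B)$ and $j_0=\lceil12D\alpha^{-1/8}\rceil$. Define
$$
\psi(w)=\frac{|w|^4}{1+|w|^2},\qquad\chi_t(w)=\frac{\operatorname{Re}(c_tw^3)}{1+|w|^2},
$$
$$
\Psi(\zeta)=\sum_t\psi(\zeta_t),\qquad\Gamma(\zeta)=\sum_t\{\operatorname{Re}(s_t\zeta_t^2)+\chi_t(\zeta_t)\}.
$$
Let $W_d(\zeta,R)$ denote $W_d$ of the function $v\mapsto F(\zeta+v)$ on $\mathcal V_R$. We must bound $W_D(0,\mathcal K)$. We will remove frequencies one at a time by Cauchy's formula, keeping $\Psi$ and $\Gamma$ small. When at most $j_0$ remain, we use Parseval's identity.

**Step 1: the last $j_0$ frequencies.** Let $R,R'\subset\mathcal K$ have at most $j_0$ elements each. Let $\zeta\in\mathcal V_{R'}$ satisfy $\|\zeta\|^2\le2n\sqrt\alpha$. We claim that, for an absolute constant $C_1>0$ and every $d\ge0$,
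$$
W_d(\zeta,R)\le B^C\tau^{-2d}\exp\{\Gamma(\zeta)+B^{C_1}\Psi(\zeta)+B^Cj_0\alpha^{1/4}\}.\tag{A.3}
$$

Apply Lemma A.2 to each $2\log|A_t|$, and denote the function $h$ in that lemma by $h_t$. Together with (H3), this gives for $v\in\mathcal V_R$
$$
2\log|F(\zeta+v)|\le\Gamma(\zeta)+B^C\Psi(\zeta)+\operatorname{Re}L(v)+\min(\delta,B\sqrt\alpha)\|v\|^2+\sum_th_t(\zeta_t,v_t),
$$
where $L(v)=\sum_t\{2s_t\zeta_t+3c_t\zeta_t^21(|\zeta_t|\le\rho)\}v_t$.

By (H3) applied to $R\cup R'$, the norm of $L$ on $\mathcal V_R$ satisfies $\|L\|^2\le B^C\{j_0\sqrt\alpha+\Psi(\zeta)\}$. Also, $\operatorname{Re}L(v)\le\|L\|^2/\delta+\delta|\langle v,v_0\rangle|^2$ for some unit vector $v_0$. Hence
$$
2\log|F(\zeta+v)|\le\Gamma(\zeta)+B^C\{\Psi(\zeta)+j_0\sqrt\alpha\}+N(v)^2,\tag{A.4}
$$
where
$$
N(v)^2=\delta|\langle v,v_0\rangle|^2+\min(\delta,B\sqrt\alpha)\|v\|^2+\sum_th_t(\zeta_t,v_t).
$$

Each $h_t$ is a sum of three squares, so $N$ is the Euclidean norm of a list of functions of $v$. Summing their squared increments and using (H2), the squared Lipschitz constant of $N$ on $\mathcal V_R$ is at most
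$$
\delta+\delta+3\delta+21\delta+(1+\delta)(1-1/B)\le1-0.73/B .
$$

Now let $v$ be a standard complex Gaussian vector in $\mathcal V_R$, and put $N_*=N(\sqrt\tau\,v)$. The monomials $z^\nu/\sqrt{\nu!}$ are orthonormal under this law, so
$$
W_d(\zeta,R)\le\tau^{-2d}\,\mathbb E|F(\zeta+\sqrt\tau\,v)|^2.\tag{A.5}
$$
The real coordinates of $v$ have variance $1/2$. The Gaussian concentration inequality therefore gives
$$
\mathbb P(N_*\ge\mathbb EN_*+x)\le\exp\Big\{-\frac{x^2}{\tau(1-0.73/B)}\Big\}.
$$
We have $N_*^2\le\tau(N_*-\mathbb EN_*)_+^2+(1+4B)(\mathbb EN_*)^2$ and $\tau^2(1-0.73/B)\le1-1/(5B)$. It follows that
$$
\mathbb E\,e^{N_*^2}\le5B\exp\{(1+4B)\,\mathbb EN_*^2\}.\tag{A.6}
$$

Finally, each $v_t$ is complex Gaussian with $\mathbb E|v_t|^2=2|R|/n\le2\min(j_0/n,\alpha)$. Also $\sum_t|\zeta_t|\le\sqrt2\,n\alpha^{1/4}$. Using the last assertion of Lemma A.2, we obtain
$$
\mathbb EN_*^2\le\delta\tau+B^C\{\Psi(\zeta)+j_0\alpha^{1/4}\}.
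$$
Combining this with (A.4)–(A.6) proves (A.3).

If $m\le j_0$, then (A.3) with $\zeta=0$ proves the theorem, because $\tau^{-2D}\le e^{-D/(3B)}$ and $j_0\alpha^{1/4}\le13D\alpha^{1/8}$. From now on we assume $m>j_0$, so that $D<m$.

**Step 2: choosing the next frequency.** Put $\gamma=B^{-C_1}$ and $\gamma'=\gamma/(C_2B)$, where $C_2$ is a large absolute constant. Define the radii
$$
r=\gamma'(n/D)^{1/4},\qquad r_j=\min\{r,\ \gamma'(j/D)^{1/2}\}.
$$
For $0\le d\le D$, call $(\zeta,R)$ *admissible of order $d$* if $\zeta=\sum z_ke_k\in\mathcal V_{R'}$ for some $R'\subset\mathcal K\setminus R$ with $|R'|\le d$, and
$$
\|\zeta\|^2\le2dr^2,\qquad\sum_k|z_k|\le2dr,\qquad\Psi(\zeta)\le\gamma d,\qquad\Gamma(\zeta)\le\gamma d .
$$

Let $(\zeta,R)$ be admissible of order $d$, with $|R|=j>j_0$. We claim that there is a $k\in R$ with the following property. For every integer $0\le u\le D-d$ and every
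$$
v=ze_k+z'e_{-k},\qquad|z|=|z'|=r_j\sqrt u,\tag{A.7}
$$
the pair $(\zeta+v,R\setminus\{k\})$ is admissible of order $d+u$.

The conditions on the support and the two norms hold for any $k\in R$. So it is enough to make the increments of $\Psi$ and $\Gamma$ at most $CB\gamma'u$. We use the following elementary bounds on real derivatives, valid for all $w$:
$$
|\nabla\psi|^2\le C\psi,\quad|\nabla\chi_t|^2\le CB^2\psi,\quad|\nabla^2\psi|\le C|w|^2,\quad|\nabla^2\{\chi_t-\operatorname{Re}(c_tw^3)\}|\le CB|w|^2.\tag{A.8}
$$

Let $L_1,L_2,L_3$ be the differentials at $\zeta$ of $\Psi$, $\sum_t\chi_t(\zeta_t)$ and $\sum_t\operatorname{Re}(s_t\zeta_t^2)$, restricted to $\mathcal V_R$. By (A.8) and (H3),
$$
\|L_1\|^2+\|L_2\|^2\le CB^2D,\qquad\|L_3\|^2\le CB^2(j/n)Dr^2 .
$$
Each squared norm is the sum of the $j$ squared norms on the spaces $\mathcal V_{\{k\}}$, $k\in R$. Thus for at least $2j/5$ values of $k$, all three squared norms on $\mathcal V_{\{k\}}$ are at most five times their averages.

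We also exclude those $k$ for which $3k\equiv0$, or $2k\equiv\pm l\pmod n$ for some $l\in R'$. There are at most $2D+1<j/4$ of them. Choose any remaining $k$, and let $v$ be as in (A.7).

*First order terms.* By the choice of $k$,
$$
\sum_{i=1}^3|L_i(v)|\le CB\big\{(D/j)^{1/2}+(D/n)^{1/2}r\big\}r_j\sqrt u\le CB\gamma'u .
$$

*Remainders of $\psi$ and $\chi_t-\operatorname{Re}(c_tw^3)$.* Since $|v_t|^2\le4r^2u/n$, (A.8) bounds their total by
$$
CB\sum_t(|\zeta_t|^2+|v_t|^2)|v_t|^2\le CBr^4Du/n\le CB\gamma'u .
$$

*Remainder of the quadratic term.* By (H3), $|\sum_ts_tv_t^2|\le2Bn^{-1/2}r^2u\le2B\gamma'u$.

*Remainder of the cubic term.* This is the real part of $\sum_tc_t(3\zeta_tv_t^2+v_t^3)$. By the exclusions, no three frequencies in its expansion sum to zero modulo $n$. Hence (H4) and the bound on $\sum_k|z_k|$ show that it is at most $CBn^{-1}(Dr)(r^2u)\le CB\gamma'u$.

Taking $C_2$ large proves the claim.

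**Step 3: iteration.** Take $k$ from Step 2. Apply Cauchy's formula in $(z_k,z_{-k})$ on the torus (A.7), followed by the Cauchy–Schwarz inequality. Since $u!\le u^u$, we get
$$
W_{D-d}(\zeta,R)\le\sum_{u=0}^{D-d}r_j^{-4u}\sup_vW_{D-d-u}(\zeta+v,R\setminus\{k\}).
$$
Start from $(0,\mathcal K)$ and repeat until $j_0$ frequencies remain. The frequency removed at each stage may depend on all earlier values of $v$, but the weights $r_j$ do not.

At the end, an admissible pair of order $d$ has $\|\zeta\|^2\le2\sqrt{Dn}\le2n\sqrt\alpha$ and $\Gamma+B^{C_1}\Psi\le2d$. So (A.3) gives
$$
W_D(F)\le B^C\tau^{-2D}e^{B^Cj_0\alpha^{1/4}}\sum_{u_{j_0+1}+\dots+u_m\le D}\ \prod_{j=j_0+1}^mx_j^{u_j},\qquad x_j=e^2\tau^2r_j^{-4}.
$$
Here $x_j\le B^C(D/n+D^2/j^2)$. Therefore $x_*=\max_jx_j\le B^C\alpha^{1/4}$ and $\sum_jx_j\le B^C\alpha^{1/8}D$. The sum over $(u_j)$ is at most
$$
(1+2x_*)^D\prod_j\Big(1-\frac{x_j}{1+2x_*}\Big)^{-1}\le\exp\Big(2Dx_*+2\sum_jx_j\Big)\le\exp(B^C\alpha^{1/8}D).
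$$
This proves the theorem. $\square$

### A.2 Proof of Theorems 2.1(i), 2.2, 2.3 and Corollary 3.1

Let $P_n^0$ be the law of the periodogram of $(\varepsilon_1,\dots,\varepsilon_n)$ on $\mathcal K$. By Lemma A.4, $d_{TV}(P_n,P_n^0)\to0$ and both laws have densities. It is therefore enough to prove the results for $P_n^0$.

**PROOF of Theorem 2.2.** The function (A.1) is now $F(\zeta)=\prod_tA(\zeta_t)$, where $A(w)=\mathbb Ee^{w\varepsilon-w^2/2}$. By Lemma A.1, Theorem A.1 applies with
$$
s_t=0,\qquad c_t=\kappa_3/3,\qquad q_t(w)=\theta|w|^2,\qquad B=\max\{C,(1-\theta)^{-1}\}.
$$
If $\alpha_n$ is at most a sufficiently small $\alpha_0(\theta)$, it yields constants $C_\theta,c_\theta>0$ such that
$$
W_D(F)\le C_\theta e^{-c_\theta D}\qquad\text{for all }n\text{ and }D.\tag{A.9}
$$

Suppose instead that $\theta\le\theta_0$ and $\mathcal K$ is arbitrary. Apply Theorem A.1 to $A(w/\sqrt{2\theta_0})$, with $q_t(w)=|w|^2/2$ and an absolute constant $B$. By homogeneity, $W_D(F)\le(2\theta_0)^{2D}Ce^{CD}$. So (A.9) again holds if $\theta_0$ is a small absolute constant.

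In both cases $\Lambda_n=dP_n^0/dQ_n$ is given by (A.2), and it is bounded in $L^2(Q_n)$. Let $\Lambda_{n,D}$ be its part with $|\mu|=D$. Passing to subsequences, we may assume that $\alpha_n\to\alpha$ and $\beta_n\to\beta$.

By Lemma A.3, $(U_n,V_n)$ has the stated Gaussian limit $(U,V)$. Moreover, for each fixed $D$, $\Lambda_{n,D}-g_D(U_n,V_n)\to0$ in $L^2(Q_n)$, where
$$
g_D(x,y)=\sum_{2a+3b=D}\frac{(\kappa_4/2)^a\kappa_3^{2b}}{a!\,b!}H_{2a}(x;\alpha)H_b(y;\beta).\tag{A.10}
$$
Here $H_j(\cdot\,;s)$ is the monic Hermite polynomial for variance $s$.

By (A.9), $\mathbb Eg_D(U,V)^2$ decays exponentially in $D$. The summands in (A.10) are orthogonal, and the one with $b=0$ has squared norm $\binom{2a}a(\alpha\kappa_4/2)^{2a}$. Hence $\alpha|\kappa_4|<1$. The generating functions of the Hermite polynomials now give $\sum_Dg_D(U,V)=G_1(U)G_2(V)$ in $L^2$, where
$$
G_1(x)=(1+\alpha\kappa_4)^{-1/2}\exp\Big\{\frac{\kappa_4x^2}{2(1+\alpha\kappa_4)}\Big\},\qquad G_2(y)=\exp\Big(\kappa_3^2y-\frac12\kappa_3^4\beta\Big).
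$$

Truncate both series at a fixed degree, and use (A.9) to control the tails uniformly in $n$. This shows that $\Lambda_n-G_1(U_n)G_2(V_n)\to0$ in $Q_n$-probability, which is (2.1) under $Q_n$. The sequence $\Lambda_n$ is uniformly integrable and its limit is strictly positive. This gives mutual contiguity, and hence (2.1) under $P_n$. $\square$

**PROOF of Theorem 2.1(i).** If $m=o(n)$, then $\alpha=\beta=0$. So $\Lambda_n\to1$ in probability, and by uniform integrability in $L^1(Q_n)$.

If $m\ne o(n)$, then along a subsequence we can choose subsets of $\mathcal K_n$ whose proportions converge to some $\alpha\in(0,\alpha_0)$. For these subsets, the total variation distance converges to $\frac12\mathbb E|G_1(U)G_2(V)-1|$. This is positive when $\kappa_4\ne0$. $\square$

**PROOF of Theorem 2.3.** Let $J^\xi$ and $J^Z$ be the DFTs of the two components of the innovations. Under $P_n^0$, with probability tending to one,
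$$
\sum_{k\in\mathcal K}\big(\sqrt{Y_k}-\sqrt\theta\,|J^\xi(\omega_k)|\big)^2\le(1-\theta)\sum_{k\in\mathcal K}|J^Z(\omega_k)|^2\le2(1-\theta)m .
$$
So $(\sqrt{Y_k})$ lies in a fixed union of at most $2^n$ balls, each of volume at most $\{4\pi e(1-\theta)\}^{m/2}$. Under $Q_n$ this vector has density $\prod_k2x_ke^{-x_k^2}\le1$. Hence the union has $Q_n$-probability at most $2^n\{4\pi e(1-\theta)\}^{\alpha n/2}\to0$. $\square$

**PROOF of Corollary 3.1.** There are $n^2/16+O(n)$ resonant triples with $j+k=l$, and $n^2/48+O(n)$ with $j+k+l=n$. Hence $\beta=1/12$.

Work under $Q_n$, where $\bar Y-1=O_p(n^{-1/2})$. Expand $\bar Y^3\widetilde V_n$ in powers of $\bar Y-1$. The constant term is $V_n$. Each pair of frequencies belongs to $O(1)$ triples, and each frequency to $O(n)$ triples. So the next three coefficients are $O_p(1)$, $O_p(n^{1/2})$ and $O(n)$. It follows that $\widetilde V_n-V_n=o_p(1)$.

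By uniform integrability,
$$
\lim_{M\to\infty}\limsup_n\ \mathbb E\big|\Lambda_n-\{G_1(U_n)\wedge M\}\{G_2(\widetilde V_n)\wedge M\}\big|=0 .
$$
Take conditional expectations given $(\widetilde Y_k)$. The variable $U_n$ is independent of $(\widetilde Y_k)$, and $\mathbb EG_1(U)=1$. Therefore $d\widetilde P_n/d\widetilde Q_n=G_2(\widetilde V_n)+o_p(1)$. These densities are uniformly integrable, so the total variation distance converges to $\frac12\mathbb E|G_2(V)-1|=2\Phi(\kappa_3^2\sqrt\beta/2)-1$. $\square$

### A.3 Proof of Theorem 2.1(ii)

Write $M=M_n$, $B=M^7$ and $\alpha=m/n$. Thus $B\to\infty$ and $\alpha\le B^{-C_0/7}$. We take $C_0$ sufficiently large throughout.

**A mixture representation.** Let $\sigma=1/\log n$ and $\pi_n=c\sigma$, with $c>0$ small. By Assumption 2.3(i), the law of $\varepsilon$ is a mixture of two laws. One has weight $\pi_n$ and is $N(0,\sigma^2)$ conditioned on a fixed symmetric interval. The other, $\nu_n$, is centred, and it is symmetric if $\varepsilon$ is.

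Next write $\nu_n$ as a mixture of centred two-point laws on $\{-x^-,x^+\}$. In the symmetric case take $x^-=x^+$. Otherwise use Skorokhod's mixing measure
$$
\frac{(x^-+x^+)\,\nu_n(-dx^-)\,\nu_n(dx^+)}{\int x_+\,\nu_n(dx)},\qquad x^-,x^+>0,
$$
together with mass $\nu_n(\{0\})$ at $(0,0)$. Expanding the cube $(x^-+x^+)^3$ shows that for this measure
$$
\mathbb E(x^-+x^+)^2\to3+\frac{\mathbb P(\varepsilon<0)\mathbb E\varepsilon_+^3+\mathbb P(\varepsilon>0)\mathbb E\varepsilon_-^3}{\mathbb E\varepsilon_+}<8,\qquad\mathbb E[x^-x^+]\to1 .
$$
In either case, $\limsup_n\mathbb E(x^+-x^-)^2/4<1$.

Now remove the conditioning from the Gaussian component. Also replace each two-point law with $\max(x^-,x^+)>M$ by the point mass at zero. By the condition on $M$, these changes alter the law of one innovation by $o(1/n)$ in total variation, and its variance by $o(1/n)$. We may therefore assume that
$$
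\varepsilon_t=\eta_t+\sigma1_G(t)Z_t,\qquad1\le t\le n .
$$
Here the labels $(1_G(t),x_t^-,x_t^+)$ are i.i.d., $\mathbb P(t\in G)=\pi_n$, and $x_t^\pm=0$ for $t\in G$. Given the labels, the $\eta_t$ and $Z_t$ are all independent, $Z_t$ is standard normal, and $\eta_t$ is centred on $\{-x_t^-,x_t^+\}$.

**Verification of (H1)–(H4).** Given the labels, the function (A.1) has the form required in Theorem A.1, with
$$
s_t=x_t^-x_t^++\sigma^21_G(t)-1,\qquad A_t(w)=\mathbb E\exp(w\eta_t-x_t^-x_t^+w^2/2).
$$
Hoeffding's lemma gives $2\log|A_t|\le q_t$, with $q_t'=(x_t^+-x_t^-)^2/4$ and $q_t''=x_t^-x_t^+$. Applying Lemma A.1 to $A_t(w/M)$ then gives (H1), with i.i.d. coefficients $|c_t|\le CM^3$. By Hoeffding's inequality and a union bound, (H4) holds with probability tending to one.

For (H2) and (H3) we use Lemma 3.5 of Rudelson and Vershynin (2006). It implies that if $y_1,\dots,y_n\in\mathbb C^n$ have entries bounded by one, and $\varsigma_t$ are independent random signs, then
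$$
\mathbb E\sup_{|I|\le j}\Big\|\sum_t\varsigma_t\,y_t^I\otimes y_t^I\Big\|_{op}\le C\sqrt j\,\log^2n\ \sup_{|I|\le j}\Big\|\sum_ty_t^I\otimes y_t^I\Big\|_{op}^{1/2},
$$
where $y^I$ is the restriction of $y$ to the coordinates in $I$. For $y_t=(e^{it\omega_k})_{k=1}^n$, the last factor equals $\sqrt n$.

Let $\xi_t$ be real i.i.d. variables bounded by $M^2$. Use symmetrization, the contraction principle, and Markov's inequality for each dyadic $j$. With probability tending to one, we obtain
$$
\Big|\sum_t(\xi_t-\mathbb E\xi_t)\zeta_t\zeta_t'\Big|\le M^2\log^4n\,\sqrt{|R|/n}\,\|\zeta\|\|\zeta'\|\tag{A.11}
$$
simultaneously for all $R\subset\mathcal K$ and $\zeta,\zeta'\in\mathcal V_R$.

Since $\mathbb Es_t=o(1/n)$, applying (A.11) to $s_t$ gives (H3). For large $n$, both $\mathbb Eq_t'$ and $\mathbb Eq_t''$ are at most $1-\pi_n\sigma^2/2\le1-2/B$. Applying (A.11) to $q_t'$ and $q_t''$, with the vectors $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$, gives (H2).

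Thus, for a set of labels with probability tending to one, Theorem A.1 gives
$$
\sum_{D>B^2}W_D(F)\le\sum_{D>B^2}B^Ce^{-D/(6B)}\to0.\tag{A.12}
$$

**The degrees $D\le B^2$.** Let $(k_1,\dots,k_D)\in\mathcal K^D$ have multiplicities $\mu$. Then $\mu!\lambda_\mu$ is the coefficient of $\prod_iz_iz_i'$ in $F(\zeta)$, where $\zeta=\sum_i(z_ie_{k_i}+z_i'e_{-k_i})$.

Call $i$ *dependent* if there is a triple drawn from $\pm k_1,\dots,\pm k_i$, with repetition allowed, that uses the index $i$ and sums to zero modulo $n$. Given $k_1,\dots,k_{i-1}$, at most $CD^2$ values of $k_i$ make $i$ dependent.

Put $K=\alpha^{-1/8}\le n^{1/8}$. Take $|z_i|=|z_i'|=r_i$, where $r_i^2=K$ if $i$ is dependent and $r_i^2=\sqrt n/K$ otherwise. On this torus we have the following bounds.

- By (H3), $|\sum_ts_t\zeta_t^2|\le CBD^{5/2}/K$.
- Every zero-sum triple contains a dependent index. Using (H4) for the other triples, $|\sum_tc_t\zeta_t^3|\le CBD^3(K^{-1/2}+n^{-1/4})$.
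- $B\sum_t|\zeta_t|^4\le CBD^4/K^2$.

Hence $|F|\le C$ on the torus, by (H1). Cauchy's estimate gives $|\lambda_\mu|^2\le C\prod_ir_i^{-4}$. Summing successively over $k_D,\dots,k_1$, we find
$$
W_D(F)\le C(\alpha K^2+CD^2K^{-2})^D\le C(CB^4\alpha^{1/4})^D .
$$
Together with (A.12), this gives $\sum_{D\ge1}W_D(F)\to0$, uniformly over the good labels. By (A.2), and after averaging over the labels, $d_{TV}(P_n^0,Q_n)\to0$.

**The boundary.** Let $\Pi$ be the orthogonal projection onto $\mathcal V_{\mathcal K}$, and use the matrices $T$ and $T_0$ of Lemma A.4. Condition on everything except $(Z_t)_{t\in G}$. Then $\Pi T\boldsymbol\varepsilon$ and $\Pi T_0\boldsymbol\varepsilon$ are Gaussian vectors in $\mathcal V_{\mathcal K}\cap\mathbb R^n$.

By (A.11) applied to $1_G(t)$, the covariance of $\Pi T_0\boldsymbol\varepsilon$ is at least $\pi_n\sigma^2/2$ times the identity, with probability tending to one. By (A.14), the two means differ by $O_p(\sqrt\alpha)$, and the two covariances differ by $O(\sqrt\alpha)$ in Hilbert–Schmidt norm.

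The Gaussian Kullback–Leibler formula and Pinsker's inequality bound the conditional total variation distance by $O_p(\sqrt\alpha\log^3n)=o_p(1)$. Hence $d_{TV}(P_n,P_n^0)\to0$, which completes the proof. $\square$

### A.4 Technical lemmas

**Lemma A.1.** *Let $A$ be entire, with $A(w)=1+\kappa w^3/6+O(w^4)$ at zero and $|A(w)|^2\le e^{|w|^2}$. Then $|\kappa|\le C$, and $2\log|A(w)|\le\operatorname{Re}(\kappa w^3/3)+C|w|^4$ for all $w$.*

PROOF. Cauchy's estimates on $|w|=2$ give $|\kappa|\le C$, and $|A(w)-1-\kappa w^3/6|\le C|w|^4$ for $|w|\le1$. For these $w$, use $2\log|A|\le|A|^2-1$. For $|w|>1$, use $2\log|A|\le|w|^2$. $\square$

**Lemma A.2.** *Use the notation of the proof of Theorem A.1, with the index $t$ dropped. Suppose $g(w)\le\min\{\operatorname{Re}(cw^3)+B|w|^4,q(w)\}$ for all $w$. Then for all $w,v\in\mathbb C$,*
$$
g(w+v)\le\chi(w)+B^C\psi(w)+1(|w|\le\rho)\operatorname{Re}(3cw^2v)+h(w,v),
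$$
*where*
$$
h(w,v)=3B|w|1(|w|\le\rho)|v|^2+9B\min(|v|,\rho)^3+(1+\delta)\big(\sqrt{q(w)}+\sqrt{q(v)}-\rho^2\big)_+^2 .
$$
*The last term of $h$ is at most $B^C\{\psi(w)+|v|^4\}$.*

PROOF. Suppose first that $|w|,|v|\le\rho$. Expand $(w+v)^3$ in the first bound on $g$. The result follows from
$$
|w+v|^4\le8|w|^4+8|v|^3,\qquad|w|^4\le2\psi(w),\qquad|\operatorname{Re}(cw^3)-\chi(w)|\le B\psi(w).
$$

In the remaining cases, put $x=\sqrt{q(w)}+\sqrt{q(v)}$. The second bound on $g$ gives
$$
g(w+v)\le x^2\le(1+\delta)(x-\rho^2)_+^2+(1+1/\delta)\rho^4\le(1+\delta)(x-\rho^2)_+^2+B\rho^3 .
$$
If $|w|>\rho$, then $B\rho^3+|\chi(w)|\le B^C\psi(w)$, which suffices. If $|w|\le\rho<|v|$, then $B\rho^3+|\chi(w)|\le9B\rho^3$ and $|3cw^2v|\le3B|w||v|^2$, which again suffices.

Finally, $x>\rho^2$ implies $\max(|w|,|v|)>\rho^2/(2\sqrt B)$. In that case $x^2\le B^C\{\psi(w)+\psi(v)\}$, and $\psi(v)\le|v|^4$. $\square$

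**Lemma A.3.** *Suppose Assumption 2.2 holds, $\alpha_n\to\alpha$ and $\beta_n\to\beta$. Under $Q_n$, $(U_n,V_n)$ converges, with all moments, to independent $N(0,\alpha)$ and $N(0,\beta)$ variables. For fixed $D$, let $\Lambda_{n,D}=\sum_{|\mu|=D}\lambda_\mu(F)\ell_\mu$, where $F$ is (A.1) with $x=(\varepsilon_1,\dots,\varepsilon_n)$. Then $\Lambda_{n,D}-g_D(U_n,V_n)\to0$ in $L^2(Q_n)$, with $g_D$ as in (A.10).*

PROOF. *Reduction to pairs and triples.* Near zero, $\log F(\zeta)=\sum_{j\ge3}\kappa_j\sum_t\zeta_t^j/j!$. Thus, if $(k_1,\dots,k_D)\in\mathcal K^D$ has multiplicities $\mu$,
$$
\mu!\lambda_\mu=\sum_{\mathcal P}\prod_{I\in\mathcal P}\kappa_{|I|}n^{1-|I|/2}\,1(\text{the frequencies in }I\text{ sum to }0\bmod n).
$$
The sum is over partitions $\mathcal P$ of the $2D$ symbols $\pm k_i$ into blocks of size at least three. Also, $\Lambda_{n,D}=D!^{-1}\sum_{(k_i)}\mu!\lambda_\mu\ell_\mu$.

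Regard the blocks as vertices, and join the block containing $k_i$ to the block containing $-k_i$ by a directed edge. Suppose this multigraph has $v$ vertices and $c$ components. The indicator conditions say that $(k_i)$ is a flow modulo $n$. A flow is determined by its values off a spanning forest, so there are $n^{D-v+c}$ flows. Each has weight $O(n^{v-D})$. Hence the contribution of $\mathcal P$ to $\Lambda_{n,D}$ has squared norm $O(n^{v+c-D})$.

A component with $v'$ vertices and $D'\ge3v'/2$ edges contributes $v'+1-D'\le0$ to this exponent. Equality holds for only three graphs:

1. one vertex with two loops;
2. two vertices joined by three edges;
3. two vertices, each with a loop, joined by one edge.

In the third graph the joining edge must carry frequency zero, which is not in $\mathcal K$. The first graph gives weight $\kappa_4/n$ to any pair of frequencies. The second gives weight $\kappa_3^2/n$ to a resonant triple. For each such triple, the zero-sum choice of signs is unique up to an overall sign, because $2k\not\equiv0$ for $k\in\mathcal K$.

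For unions of these two graphs, any condition $k_i=k_j$ reduces the bound on the number of flows by a factor of order $n$. Consequently, in $L^2(Q_n)$,
$$
\Lambda_{n,D}=\sum_{2a+3b=D}\frac{(\kappa_4/2)^a\kappa_3^{2b}}{a!\,b!}S_{2a,b}+o(1).
$$
Here $S_{a,b}$ is $n^{-a/2-b}$ times the sum of $\prod_k(Y_k-1)$ over ordered lists of $a$ singletons and $b$ resonant triples, all disjoint. The product runs over the frequencies in the list.

*Identification of $S_{a,b}$.* Expand the $Q_n$-expectation of a product of factors $U_n$, $V_n$ and $S_{a,b}$. We get a sum over lists $E_1,\dots,E_p$ of singletons and resonant triples. Let $d_i=1$ for a singleton and $d_i=2$ for a triple, so that the normalization is $n^{-\sum_id_i/2}$. Each term is bounded, and it vanishes unless every frequency that occurs does so at least twice.

Fix the pattern of coincidences among the frequencies, and fix an ordering of the sets. Let $o_i$ and $o_i'$ count the elements of $E_i$ that occur in earlier and in later sets. Choosing the sets in order gives $O(n^{\sum_i(d_i-o_i)_+})$ lists. Choosing them in reverse order gives the same bound with $o_i'$. Since $o_i+o_i'\ge|E_i|$,
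$$
(d_i-o_i)_++(d_i-o_i')_+\le d_i,
$$
with strict inequality when $o_i,o_i'\ge1$.

If some set meets two others, order the sets so that it lies between them. The geometric mean of the two bounds then shows that the pattern is negligible. In every other pattern, the sets form disjoint identical pairs. Each pair contributes $\alpha$ or $\beta$ in the limit.

This is Wick's formula, with no pairings allowed inside a single $S_{a,b}$. It gives the Gaussian limit. It also shows that the squared norms of $S_{a,b}$ and $H_a(U_n;\alpha)H_b(V_n;\beta)$, and their inner product, all converge to $a!\,b!\,\alpha^a\beta^b$. Their difference therefore tends to zero in $L^2(Q_n)$. $\square$

The last lemma deals with the boundary. Write $\boldsymbol\varepsilon=(\varepsilon_t)_{t\in\mathbb Z}$, and let $T_0$ be the restriction to the coordinates $1,\dots,n$.

**Lemma A.4.** *Under Assumption 2.1, $(Y_k)$ is the periodogram of $T\boldsymbol\varepsilon$, where*
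$$
T=T_0+\sum_{l,j\in\mathbb Z}a_lb_j\,\mathsf S^l(T_0\mathsf B^j-\mathsf S^jT_0).\tag{A.13}
$$
*Here $1/b(\omega)=\sum_la_le^{il\omega}$, $\mathsf B$ is the backshift on $\mathbb Z$, and $\mathsf S$ is the cyclic backshift on $\mathbb R^n$. If $\Pi$ is the projection onto $\mathcal V_{\mathcal K}$, then*
$$
\|\Pi(T-T_0)\|_{HS}=O(\sqrt{m/n}).\tag{A.14}
$$
*If Assumption 2.2 also holds, then $P_n$ and $P_n^0$ have densities, and $d_{TV}(P_n,P_n^0)\to0$ for every choice of $\mathcal K_n$.*

PROOF. By Wiener's lemma, $\sum_l|a_l|<\infty$. Multiplying $(X_t)_{t=1}^n=\sum_jb_jT_0\mathsf B^j\boldsymbol\varepsilon$ by $\sum_la_l\mathsf S^l$ divides its DFT by $b(\omega_k)$. This gives (A.13). It also gives $TT'\ge(\min f/\max f)I$.

The matrix $T_0\mathsf B^j-\mathsf S^jT_0$ has operator norm at most two and at most $|j|$ nonzero rows. So the $(l,j)$ term of (A.13) has Hilbert–Schmidt norm at most $2|a_lb_j||j|^{1/2}$. Since $\Pi$ has diagonal entries $2m/n$, multiplying by $\Pi$ improves this bound by the factor $\sqrt{2m/n}$. This proves (A.14).

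*The innovation density.* Assumption 2.2 implies
$$
|\mathbb Ee^{(x+iy)\varepsilon}|\le\exp\{x^2-(1-\theta)y^2/2\}.
$$
So $\varepsilon$ has an entire density $p$, which is positive almost everywhere. As $T$ has full rank, $P_n$ and $P_n^0$ have densities.

Laplace inversion along the line $x=u/2$ gives $p(u)+|p''(u)|\le Ce^{-u^2/5}$. Since $p\ge0$, Taylor's formula gives $p'(u)^2\le Cp(u)\sup_{|u'-u|\le1}\{p(u')+|p''(u')|\}$. Hence the score $\varphi=p'/p$ satisfies $\mathbb E[(1+\varepsilon^2)\varphi(\varepsilon)^2]<\infty$.

*Localizing the boundary term.* Let $T_L$ be (A.13) with the sum restricted to $|l|,|j|\le L$. Then $\sup_n\|T-T_L\|_{HS}\to0$ as $L\to\infty$. For $u\in[0,1]$, put
$$
T(u)=T_L+u(T-T_L),\qquad K=T(u)'\{T(u)T(u)'\}^{-1}(T-T_L).
$$
For large $L$, we have $T(u)K=T-T_L$ and $\|K\|_{HS}\le C\|T-T_L\|_{HS}$.

If $g$ is smooth and bounded with bounded gradient, integration by parts gives
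$$
\frac d{du}\mathbb E\,g(T(u)\boldsymbol\varepsilon)=-\mathbb E\Big[g(T(u)\boldsymbol\varepsilon)\sum_{s,t}K_{st}\{\varphi(\varepsilon_s)\varepsilon_t+1(s=t)\}\Big].
$$
Terms belonging to different sets $\{s,t\}$ are orthogonal, so the sum has $L^2$ norm at most $C\|K\|_{HS}$. The laws of $T\boldsymbol\varepsilon$ and $T_L\boldsymbol\varepsilon$ are therefore within $C\|T-T_L\|_{HS}$ in total variation.

*Averaging over cyclic shifts.* Fix a large $L$ and let $n>4L$. The vector $T_L\boldsymbol\varepsilon$ agrees with $T_0\boldsymbol\varepsilon$ outside the cyclic interval
$$
\mathcal W=\{n-2L+1,\dots,n\}\cup\{1,\dots,2L\}.
$$
On $\mathcal W$, it is a full rank linear function of $\varepsilon_{\mathcal W}$ and of $2L$ innovations outside $\{1,\dots,n\}$. This function does not depend on $n$. So the law of $T_L\boldsymbol\varepsilon$ has a density $h(x_{\mathcal W})$ with respect to the law of $T_0\boldsymbol\varepsilon$, where $h$ does not depend on $n$.

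Any event $\mathcal A$ determined by the periodogram is invariant under cyclic shifts. Let $\bar h$ be the average of $h$ over $\lfloor n/(4L)\rfloor$ disjoint translates of $\mathcal W$. Then
$$
\big|\mathbb P(T_L\boldsymbol\varepsilon\in\mathcal A)-\mathbb P(T_0\boldsymbol\varepsilon\in\mathcal A)\big|=\big|\mathbb E[1_{\mathcal A}(T_0\boldsymbol\varepsilon)(\bar h-1)]\big|\le\mathbb E|\bar h-1| .
$$
The right side tends to zero by the law of large numbers. Letting $n\to\infty$ and then $L\to\infty$ proves the lemma. $\square$
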